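\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\B}{\mathrm{B}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathrm{F}}
\renewcommand{\H}{\mathrm{H}}
\renewcommand{\L}{\mathrm{L}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\dR}{\widehat{\L\Omega}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\LSym}{\mathrm{LSym}}
\newcommand{\we}{\simeq}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sk}{sk}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
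\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Exhaustiveness of the de Rham filtration on periodic cyclic homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine when Antieau's filtrations on the negative cyclic and periodic cyclic homology of a map of noetherian rings are exhaustive. For a map of finite type, this happens if and only if the map is a local complete intersection at every point of positive residue characteristic. For any map of noetherian rings, it happens if and only if Hodge-completed derived de Rham cohomology is homologically bounded above. Bals proved the latter criterion for all $\QQ$-algebras; we show that both of its implications fail for non-noetherian rings in characteristic $2$.

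\paragraph{Mathematics Subject Classification 2020.} 13D03 -- 14F40 -- 19D55.
\end{abstract}

\section{Introduction}

Let $X$ be a quasi-compact quasi-separated scheme over a commutative ring $k$. Extending a $p$-adic construction of Bhatt, Morrow, and Scholze~\cite{bms}, Antieau defines in~\cite[Theorem~1.1]{ant} complete multiplicative filtrations $\F^\star_\B\HC^-(X/k)$ and $\F^\star_\B\HP(X/k)$. Their graded pieces are $\R\Gamma(X,\dR^{\geq u}_{-/k})[2u]$ and $\R\Gamma(X,\dR_{-/k})[2u]$, where $\dR$ is the Hodge-completed derived de Rham complex. The later constructions of Raksit and of Bhatt and Lurie give the same filtrations~\cite{ap}. In order to recover $\HC^-$ and $\HP$ from them, one needs to know that they are exhaustive. Antieau proves this when $X/k$ is quasi-lci, meaning that $\L_{X/k}$ has Tor-amplitude in $[0,1]$.

For $\QQ$-algebras $k$, Bals shows in~\cite[Theorem~1.3]{bals} that the filtration on $\HP(X/k)$ is exhaustive if and only if $\R\Gamma(X,\dR_{-/k})$ is homologically bounded above. By a theorem of Bhatt~\cite{bhatt-compl}, this holds whenever $k$ is noetherian and $X$ is of finite type. In positive or mixed characteristic, we are not aware of an earlier result in either direction beyond the quasi-lci case. In this paper, we settle the question for all noetherian rings.

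\begin{theorem}\label{thm:intro}
For a map $k\to R$ of commutative noetherian rings, the following are equivalent.
\begin{enumerate}
\item[{\rm (a)}] The filtration $\F^\star_\B\HC^-(R/k)$ is exhaustive.
\item[{\rm (b)}] The filtration $\F^\star_\B\HP(R/k)$ is exhaustive.
\item[{\rm (c)}] The map $k\to R$ is lci\footnote{We use Avramov's definition, which is the usual one for maps of finite type. By~\cite[(1.8)]{avramov}, a map of noetherian rings is lci at $\mathfrak p$ if and only if $\H_i(\L_{R/k}\otimes_R\kappa(\mathfrak p))=0$ for all $i\geq 2$.} at every prime of $R$ of positive residue characteristic, and $\dR_{R_\QQ/k_\QQ}$ is bounded above.
\item[{\rm (d)}] The complex $\dR_{R/k}$ is bounded above.
\end{enumerate}
If $R$ is of finite type over $k$, then the second condition in {\rm (c)} is automatic.
\end{theorem}

\begin{corollary}\label{cor:intro}
Let $X$ be a scheme of finite type over a noetherian ring $k$. The filtrations on $\HC^-(U/k)$ and $\HP(U/k)$ are exhaustive for all open $U\subseteq X$ if and only if $X\to\Spec k$ is lci at every point of positive residue characteristic.
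\end{corollary}

In particular, the hypothesis of~\cite[Theorem~1.1(c)]{ant} is necessary as well as sufficient for noetherian $\FF_p$-algebras. The necessity is the main point of Theorem~\ref{thm:intro}. It comes from Theorem~\ref{thm:main}, which has no finiteness hypotheses: if the filtrations are exhaustive, then $\L_{R/k}\otimes_R\kappa$ lies in degrees $[0,1]$ for every residue field $\kappa$ of positive characteristic. We also show that none of the remaining hypotheses can be dropped.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[{\rm (a)}] There is a map of $\FF_2$-algebras $k\to R$ such that $\dR_{R/k}$ lies in degrees $[-1,0]$ and the filtrations are not exhaustive.
\item[{\rm (b)}] There is a map of $\FF_2$-algebras $k\to R$ such that $\dR_{R/k}$ is not bounded above, the filtrations are exhaustive, and $\HP(R/k)\we\HP(k/k)$.
\item[{\rm (c)}] There is a map of one-dimensional noetherian domains containing $\QQ$ for which the filtrations are not exhaustive.
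\item[{\rm (d)}] There is a projective scheme over a field of characteristic $p$ which is nowhere lci and for which the filtrations are exhaustive.
\end{enumerate}
\end{theorem}

To prove Theorem~\ref{thm:main}, we subdivide the circle into $p$ arcs. This maps $\HH(R/k)$, equivariantly for $C_p$, to the $p$th tensor power of the bar construction $B$ of $R\otimes^{\L}_k\kappa$. At a non-lci point, $B$ has an even class whose divided powers have large degree compared with their adic filtration. We lift all divided powers of its additive norm to Hochschild homology with coefficients in a single finite complex. Their sum is a Tate class which lies in no step of the filtration.

\begin{remark}
\begin{enumerate}
\item[(i)] Bhatt observed in~\cite[Example~3.21]{bhatt-padic} that derived de Rham cohomology can be unbounded in characteristic $p$. Unboundedness alone does not imply that exhaustiveness fails, because the spectral sequence from de Rham cohomology to $\HP$ need not degenerate~\cite{abm}. In Theorem~\ref{thm:sharp}(b), nothing beyond the cohomology of the base survives.
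\item[(ii)] Subdivision and Tate constructions of tensor powers are used here as in Kaledin's noncommutative Cartier isomorphism~\cite{kaledin} and in~\cite{ns}. Detecting singularities by divided powers in $\Tor(\kappa,\kappa)$ is a classical method of local algebra; see~\cite{avramov}, and~\cite{avp} for Hochschild homology.
\item[(iii)] For a non-affine scheme $X$ of finite type in characteristic $p$, we do not know whether exhaustiveness for $X$ alone is equivalent to $\R\Gamma(X,\dR_{-/k})$ being bounded above.
\end{enumerate}
\end{remark}

\paragraph{Outline.} Section~\ref{sec:background} recalls the filtration, in a form which allows coefficients. Section~\ref{sec:augmented} finds the class in the bar construction, and Section~\ref{sec:p} proves Theorem~\ref{thm:main}. We deduce Theorem~\ref{thm:intro} in Section~\ref{sec:general} and prove Theorem~\ref{thm:sharp} in Section~\ref{sec:examples}.

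\paragraph{Conventions and notation.} Grading is homological, so $M$ is bounded above if $\H_iM=0$ for $i\gg0$. Tensor products of objects of a derived $\infty$-category are derived, while tensor products, quotients, and powers of ideals of simplicial rings are formed levelwise. A simplicial algebra is {\bf free} if it is levelwise polynomial on sets of variables which are stable under degeneracies. We write $\N$ for normalized chains.

For a simplicial object $X_\bullet$ of a derived $\infty$-category, $\sk_cX_\bullet$ denotes its colimit over $\Delta^{\mathrm{op}}_{\leq c}$. This construction commutes with exact functors, and the cofiber of $\sk_{c-1}X_\bullet\to\sk_cX_\bullet$ is a retract of $X_c[c]$.

\section{Background on filtrations and divided powers}\label{sec:background}

Let $G$ be $S^1$ or $C_p$, and let $M\in\D(\ZZ)^{BG}$ be connective and bounded. Write $\beta_r(M)=\beta^G_r(M)$ for the underlying object of the $r$-connective cover of $(\tau_{\geq\star}M)^{tG}$ in the Beilinson $t$-structure. We need the following facts from~\cite[Theorem~5.4]{bms} and~\cite[Section~2]{ant}.

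The functors $\beta_r$ are additive and come with maps $\beta_{r+1}(M)\to\beta_r(M)\to M^{tG}$. The object $\beta_r(M)$ has a natural finite filtration with graded pieces
\begin{equation}\label{eq:gr}
\tau_{\geq r-i}\big((\H_i(M)[i])^{tG}\big),\qquad i\geq0.
\end{equation}
Hence the cofiber of $\beta_r(M)\to M^{tG}$ lies in degrees $<r$, and $\beta_r^{C_p}$ vanishes on objects induced from the trivial group. For $G=S^1$, the cofiber $\beta_r(M)/\beta_{r+1}(M)$ is zero if $r$ is odd and is $\H_\bullet(M)[r]$ if $r$ is even. Here $\H_\bullet(M)$ is the cochain complex with $\H_i(M)$ in cohomological degree $i$ and with Connes' operator as differential.

\begin{lemma}\label{lem:cp}
For connective bounded $M\in\D(\FF_p)^{BS^1}$, there is a natural equivalence
$\beta^{C_p}_r(M)\we\beta_r^{S^1}(M)\oplus\beta_{r-1}^{S^1}(M)[1]$. If $\H_\bullet(M)$ has no cohomology in degrees $>t$, then $\beta^{C_p}_r(M)$ is $(r-t)$-connective.
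\end{lemma}

\begin{proof}
For any $M\in\D(\ZZ)^{BS^1}$ we have $M^{tC_p}\we M^{tS^1}/p$ by~\cite[Lemma~IV.4.12]{ns}. On $\D(\FF_p)^{BS^1}$ this is naturally $M^{tS^1}\oplus M^{tS^1}[1]$, which gives the first claim. Thus $\beta^{C_p}_s(M)/\beta^{C_p}_{s+1}(M)\we\H_\bullet(M)[s]$ is $(s-t)$-connective for every $s$. By~\eqref{eq:gr}, the connectivity of $\beta_s^{C_p}(M)$ tends to $\infty$ with $s$, and the second claim follows.
\end{proof}

\begin{definition}
For a simplicial object $M_\bullet$ of connective objects of $\D(\ZZ)^{BG}$, let
$$\beta_r(M_\bullet)=\lim_T|\beta_r(\tau_{<T}M_\bullet)|,$$
where $\tau_{<T}$ and the inner $\beta_r$ are applied levelwise. This maps to $\lim_T|\tau_{<T}M_\bullet|^{tG}\we|M_\bullet|^{tG}$. The {\bf defect} $\delta^G(M_\bullet)$ is the cofiber of $\colim_{r\to-\infty}\beta_r(M_\bullet)\to|M_\bullet|^{tG}$.
\end{definition}

If $R_\bullet$ is a resolution of $R$ by polynomial $k$-algebras, then
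$$\F^u_\B\HP(R/k)\we\beta^{S^1}_{2u}(\HH(R_\bullet/k)).$$
Indeed, the object defined in~\cite[Section~4]{ant} is complete for the HKR filtration. Modulo the $T$th step of that filtration, it is the left Kan extension of $\beta_{2u}(\tau_{<T}\HH(-/k))$ from polynomial algebras. (The additional completion along the CW filtration has no effect, since that filtration is finite on $\F^u_\B\HC^-/\F^T_{\mathrm{HKR}}$.) See also~\cite[Section~7]{ap}.

Let $C^u(R/k)$ be the cofiber of $\F^u_\B\HC^-(R/k)\to\HC^-(R/k)$. By~\cite[Section~4]{ant}, it has a bicomplete bifiltration with graded pieces
\begin{equation}\label{eq:cu}
\Lambda^t\L_{R/k}[t-2s],\qquad s,t\geq0,\quad t-s<u.
\end{equation}
For $u\leq1$, the cofiber of $\F^u_\B\HC^-\to\F^u_\B\HP$ is all of $\HC[2]$, by~\eqref{eq:gr}. So $C^u(R/k)$ is then also the cofiber of $\F^u_\B\HP(R/k)\to\HP(R/k)$. Thus each of the two filtrations is exhaustive if and only if
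$$\delta(R/k)=\colim_{u\to-\infty}C^u(R/k)\we\delta^{S^1}(\HH(R_\bullet/k))$$
vanishes. The same holds for quasi-compact quasi-separated schemes, on which $\delta(-/k)$ satisfies Mayer--Vietoris.

Finally, we recall Cartan's divided powers; see~\cite{cartan,richter}. If $A$ is a simplicial commutative ring, then $\N(A)$ is a strictly graded-commutative dg algebra under the shuffle product. Its chains of positive even degree have natural divided powers, which satisfy
$$m!\gamma_m(x)=x^m,\qquad\gamma_m(x+y)=\sum_{i+j=m}\gamma_i(x)\gamma_j(y),\qquad\partial\gamma_m(x)=\gamma_{m-1}(x)\partial x,$$
and $\gamma_m(\mu x)=\mu^m\gamma_m(x)$ for $\mu\in A_0$. They induce operations on $\pi_*A$. For $x,y$ of positive degree and $m\geq2$, we have $\gamma_m(xy)=0$ if both degrees are odd, and $\gamma_m(xy)=m!\gamma_m(x)\gamma_m(y)$ if both are even. Call a chain {\bf decomposable} if it is a sum of products of two chains of positive degree. The formulas above give the following.

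\begin{lemma}\label{lem:nilpotent}
If $A$ is a simplicial commutative $\FF_p$-algebra and $g\in\N(A)$ is a decomposable chain of even degree, then $\gamma_m(g)=0$ for $m\gg0$.\qed
\end{lemma}

\section{The augmented case}\label{sec:augmented}

Fix a field $\kappa$ of characteristic $p>0$, and let $K$ be a free simplicial $\kappa$-algebra with an augmentation $K\to\kappa$. The bar construction $B(K_n)$ is the simplicial ring $[i]\mapsto K_n^{\otimes i}$. The diagonal $B(K)$ is a model for $\kappa\otimes^\L_K\kappa$. Its augmentation ideal $J$ satisfies
$$J^r/J^{r+1}\cong\Sym^r(J/J^2),\qquad J/J^2\we(\L_{K/\kappa}\otimes_K\kappa)[1].$$
The functor $B$ is suspension in augmented simplicial algebras. So it preserves homotopy pushouts, and $\pi_*B(K)$ is a connected Hopf algebra whose coproduct commutes with divided powers.

\begin{proposition}\label{prop:class}
Suppose that $\H_i(\L_{K/\kappa}\otimes_K\kappa)\neq0$ for some $i\geq2$. Then there are $d\geq2$ and $w\in\pi_{2d}B(K)$ such that, for every $m\geq1$, the image of $\gamma_m(w)$ in $\pi_{2dm}\big(B(K)/J^{(d-1)m+1}\big)$ is nonzero.
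\end{proposition}

We need two lemmas. Say that $K$ is simply connected if $\pi_0K=\kappa$ and $\pi_1K=0$.

\begin{lemma}\label{lem:reduce}
For $K$ as in Proposition~\ref{prop:class}, there is a map $K\to K''$ of augmented free simplicial algebras such that $K''$ is simply connected, $K''\not\we\kappa$, and $\pi_*B(K)\to\pi_*B(K'')$ is surjective.
\end{lemma}

\begin{proof}
Let $U$ be the augmentation ideal of $\pi_0K$, viewed as a vector space. Set
$$K'=K\otimes^\L_{\LSym(U)}\kappa,\qquad U'=\pi_1K',\qquad K''=K'\otimes^\L_{\LSym(U'[1])}\kappa.$$
Then $\pi_0K'=\kappa$ and $K''$ is simply connected. By the transitivity triangles, $\L_{K/\kappa}\otimes\kappa\to\L_{K''/\kappa}\otimes\kappa$ is injective on $\H_i$ for $i\geq2$, so $K''\not\we\kappa$.

Recall that a map of connected Hopf algebras which is injective on primitives is injective, and makes the target a free module over the source~\cite[3.9 and 4.4]{mm}. Write $U=U_0\oplus U_1$, where $U_0$ is the kernel of the surjection $U\to\pi_1B(K)$. The primitives of the exterior algebra $\pi_*\LSym(U_1[1])$ are $U_1$, so $\pi_*B(K)$ is free over it. Since $B(K')\we B(K)\otimes^\L_{\LSym(U[1])}\kappa$, we get
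$$\pi_*B(K')\cong\big(\pi_*B(K)/(U_1)\big)\otimes\Gamma(U_0),$$
with $U_0$ in degree $2$. Similarly, the primitives of $\pi_*\LSym(U'[2])=\Gamma(U')$ are $U'\cong\pi_2B(K')$. Hence $\pi_*B(K'')\cong\pi_*B(K')\otimes_{\Gamma(U')}\kappa$. The part of $\Gamma(U_0)$ of positive degree dies in this quotient, which proves surjectivity.
\end{proof}

\begin{lemma}\label{lem:even}
Let $K\not\we\kappa$ be simply connected. There are $d\geq2$ and a subalgebra $\Lambda\subseteq\pi_*B(K)$, generated by classes of odd degree, which contains $\pi_iB(K)$ for $i<2d$ but does not contain $\pi_{2d}B(K)$.
\end{lemma}

\begin{proof}
Choose cycles representing a basis of the even part of the indecomposables of the ring $\pi_*K$. They define a map of augmented dg algebras $F\to\N(K)$, where $F$ is polynomial on generators of positive even degree and has zero differential. Let $C$ be the cone. Then $C\not\we0$, because $K\not\we\kappa$ and every generator $y$ satisfies $y^p=p!\gamma_p(y)=0$ in $\pi_*K$.

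Let $e$ be minimal with $\H_eC\neq0$, so that $F\to\pi_*K$ is onto in degrees $<e$. If $e$ were even, then $F_e\to\pi_eK$ would be onto by the choice of generators, and $F_{e-1}=0$. This would force $\H_eC=0$. Also $e\neq1$, since $\pi_1K=0$. So $e=2d-1$ with $d\geq2$.

Let $C'$ be the cone of the induced map of reduced bar constructions. On homology, that map is the ring homomorphism $\Tor^F(\kappa,\kappa)\to\pi_*B(K)$. Its source is an exterior algebra on classes of odd degree, and we let $\Lambda$ be its image. Filter $C'$ by word length. The first graded piece is $C[1]$, and the $r$th is $(e+1+3(r-1))$-connective. Hence $\H_iC'=0$ for $i<2d$ and $\H_{2d}C'\cong\H_eC$. In particular, $\Lambda$ contains $\pi_iB(K)$ for $i<2d$.

The boundary map $\H_{2d}C'\to\Tor^F_e(\kappa,\kappa)$ is the composite of $\H_eC\to F_{e-1}$ with the suspension $F_{e-1}\to\Tor_e^F(\kappa,\kappa)$. The first map lands in the kernel of $F\to\pi_*K$, which consists of decomposable elements. The second kills decomposable elements. So the boundary map is zero, and $\pi_{2d}B(K)/\Lambda_{2d}\cong\H_eC\neq0$.
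\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
By Lemma~\ref{lem:reduce} we may assume that $K$ is simply connected, since any lift of a class which works for $K''$ works for $K$. Write $B=B(K)$, and take $d$ and $\Lambda$ from Lemma~\ref{lem:even}. Choose $w\in\pi_{2d}B$ and a functional $\zeta\colon\pi_*B\to\kappa$, supported in degree $2d$, with $\zeta(\Lambda)=0$ and $\zeta(w)=1$. Since $\Lambda$ contains all classes of degree $<2d$, the functional $\zeta$ kills the ideal generated by $\Lambda_{>0}$.

Let $\Delta_m\colon\pi_*B\to(\pi_*B)^{\otimes m}$ be the iterated coproduct. We have $\Delta_m(w)=w_1+\cdots+w_m+g$, where $w_i$ is $w$ in the $i$th factor and $g\in\Lambda^{\otimes m}$. As $g$ is a sum of products of two odd classes of $\Lambda^{\otimes m}$, each $\gamma_l(g)$ lies in $\Lambda^{\otimes m}$. So $\zeta^{\otimes m}$ kills all multiples of $\gamma_l(g)$ for $l\geq1$, and
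$$\zeta^{\otimes m}\Delta_m(\gamma_m(w))=\zeta^{\otimes m}\big(\gamma_m(w_1+\cdots+w_m)\big)=\zeta(w)^m=1.$$
It remains to show that $\zeta^{\otimes m}\Delta_m$ factors through $\pi_*(B/J^{(d-1)m+1})$.

Since $K$ is simply connected, $J/J^2\we M[2]$ with $M$ being $1$-connective. By d\'ecalage, $J^r/J^{r+1}\we\L\Gamma^r(M)[2r]$ is $(2r+1)$-connective for $r\geq1$. By Quillen's convergence theorem, $J^r$ is $r$-connective; see~\cite[Sections~6 and~7]{quillen} for both results. Together they show that $J^d$ is $(2d+1)$-connective. Thus $\pi_{2d}B\to\pi_{2d}(B/J^d)$ is injective, and $\zeta$ extends to $\pi_*(B/J^d)$.

The map $\Delta_m$ is induced by augmented maps $B\leftarrow B'\to B^{\otimes m}$, where $B'$ is the bar construction formed with an interval divided into $m$ edges. Let $J'$ be its augmentation ideal. The map $B'\to B$ is a weak equivalence. It induces one on $J'/J'^2$, hence on its symmetric powers, and hence on each $B'/J'^r$. The composite $B'\to B^{\otimes m}\to(B/J^d)^{\otimes m}$ kills $J'^{(d-1)m+1}$. This gives the required factorization.
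\end{proof}

\section{The positive characteristic case}\label{sec:p}

\begin{theorem}\label{thm:main}
Let $k$ be a commutative ring and let $R$ be a simplicial commutative $k$-algebra. Let $\kappa$ be a residue field of $\pi_0R$ of characteristic $p>0$, and suppose that $\H_i(\L_{R/k}\otimes_R\kappa)\neq0$ for some $i\geq2$. Then $\F^\star_\B\HC^-(R/k)$ and $\F^\star_\B\HP(R/k)$ are not exhaustive, and $\dR_{R/k}$ is not bounded above.
\end{theorem}

\begin{proof}
We first choose strict models in characteristic $p$. Let $k_\bullet$ be a free resolution of $k$ over $\ZZ$, and let $R_\bullet$ be a free resolution of $R$ over $k_\bullet$. Put
$$a=k_\bullet/p,\qquad A=R_\bullet/p,\qquad K=A\otimes_a\kappa,\qquad B=B(K).$$
The map $A\to\kappa$ gives an augmentation of $K$, and $\L_{K/\kappa}\otimes_K\kappa\we\L_{R/k}\otimes_R\kappa$. So Proposition~\ref{prop:class} applies to $K$.

Let $\Pi$ be the simplicial circle with vertices $i\in\ZZ/p$ and one edge from $i$ to $i+1$ for each $i$. The group $C_p$ acts on it by rotation. Let $\Hscr_n=A_n^{\otimes\Pi}$, with tensor products over $a_n$. This simplicial ring is the $p$-fold edgewise subdivision of the cyclic bar construction, so it represents $\HH(A_n/a_n)$ with the action of $C_p\subseteq S^1$~\cite[Appendix~B]{ns}. The vertices make it an algebra over $E_n=A_n^{\otimes p}$, and
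$$\Hscr_n\otimes_{E_n}\kappa\cong B(K_n)^{\otimes p},$$
where $C_p$ permutes the factors.

By~\eqref{eq:gr}, the natural maps
$$\beta_r^{S^1}(\Hscr_\bullet)\leftarrow\beta_r^{S^1}(\HH(R_\bullet/k_\bullet))/p\to\beta_r^{S^1}(\HH(R_\bullet\otimes_{k_\bullet}k/k))/p$$
are equivalences. Indeed, before we take the limit over $T$, all three have finite filtrations with graded pieces $\Lambda^i\L_{R/k}[i]\otimes_\ZZ\tau_{\geq r-2i}\FF_p^{tS^1}$. From now on, $\beta_r$ means $\beta_r^{C_p}$. Lemma~\ref{lem:cp} gives
\begin{equation}\label{eq:modp}
\delta^{C_p}(\Hscr_\bullet)\we\delta(R/k)/p\oplus(\delta(R/k)/p)[1],\qquad
\beta_r(\Hscr_\bullet)/\beta_{r+1}(\Hscr_\bullet)\we(\dR_{R/k}/p)[r].
\end{equation}

A {\bf coefficient module} is a simplicial $E$-module $P$ with a semilinear $C_p$-action and an equivariant $E$-linear map $P\to\kappa$, subject to the following condition: the $P_n$ have $E_n$-bases which are stable under $C_p$ and degeneracies, with only finitely many nondegenerate basis elements in all. Given $P$, we put $M_n=\Hscr_n\otimes_{E_n}P_n$, which maps to $B(K_n)^{\otimes p}$. We write $\Hscr$ and $M$ for the diagonals, so that $\N(M)$ represents $|M_\bullet|$. The proof now rests on three lemmas.

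\begin{lemma}\label{lem:coefficients}
Let $P$ be a coefficient module.
\begin{enumerate}
\item[{\rm (i)}] If $\delta(R/k)\we0$, then every class in $\H_0(|M_\bullet|^{tC_p})$ lifts to $\beta_r(M_\bullet)$ for some $r$.
\item[{\rm (ii)}] If $\dR_{R/k}$ is bounded above, then there is an $r_0$ such that $\H_0\beta_{r_0}(M_\bullet)\to\H_0\beta_r(M_\bullet)$ is surjective for all $r\leq r_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As for simplicial sets, each basis element is uniquely a degeneracy of a nondegenerate one. Adjoin the orbits of nondegenerate basis elements in order of degree. This gives a finite filtration of $P$, equivariantly split in each level, with quotients
$$E\otimes\FF_p[O]\otimes\widetilde{\FF}_p[\Delta^e/\partial\Delta^e]$$
for $C_p$-orbits $O$. The functors $\beta_r\tau_{<T}$ are additive, so they take levelwise split sequences to cofiber sequences and commute with tensoring by finite pointed sets. A free orbit contributes zero to $\beta_\star(M_\bullet)\to|M_\bullet|^{tC_p}$. A trivial orbit contributes the $e$-fold suspension of $\beta_\star(\Hscr_\bullet)\to|\Hscr_\bullet|^{tC_p}$.

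Now use~\eqref{eq:modp}. In case (i), we get $\delta^{C_p}(M_\bullet)\we0$. In case (ii), there is a constant $c$ such that $\beta_r(M_\bullet)/\beta_{r+1}(M_\bullet)$ lies in degrees $\leq r+c$ for all $r$, and $r_0=-c$ works.
\end{proof}

The point of the next lemma is that $P$ does not depend on $m$.

\begin{lemma}\label{lem:lift}
Let $w\in\pi_{2d}B$ with $d\geq1$. There are a cycle $\bar c\in\N_{2d}(B)$ representing $\mu w$ for some $\mu\in\kappa^\times$, a coefficient module $P$, and $C_p$-invariant cycles $z_m\in\N_{2dm}(M)$ for all $m\geq1$, such that $z_m$ maps to
$$\gamma_m(\bar c_1+\cdots+\bar c_p)\in\N(B^{\otimes p}).$$
Here $\bar c_i$ is $\bar c$ in the $i$th factor.
\end{lemma}

\begin{proof}
Choose a free resolution $b$ of $\kappa$ over $a$, and then a free resolution $S$ of $\kappa$ over $A\otimes_ab$. Let $Q$ be the diagonal of $A^{\otimes\Delta^1}$, and set
$$Y=Q\otimes_{A\otimes_aA}(S\otimes_bS).$$
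We think of $Y$ as an edge with a copy of $S$ at each end. It receives maps $\rho\colon Q\to Y$ and $\iota_0,\iota_1\colon S\to Y$. Collapsing the edge gives $\varepsilon\colon Y\to S$ with $\varepsilon\iota_0=\varepsilon\iota_1=\mathrm{id}$. By levelwise flatness, $S\otimes_bS\to\kappa$ and $Y\to Q\otimes_{A\otimes_aA}\kappa=B$ are weak equivalences.

We first show that a multiple of $w$ by a unit of $\kappa$ is represented in $\N(Y)$ by a cycle
\begin{equation}\label{eq:normal}
c=\rho(q)+\iota_1(s)-\iota_0(s)+g,\qquad\text{with $g$ decomposable.}
\end{equation}
By flatness and the Eilenberg--Zilber theorem (compare~\cite[Section~2]{avramov}), the shuffle product gives a quasi-isomorphism
$$\N(Q)\otimes^\L_{\N(A)\otimes^\L_{\N(a)}\N(A)}\big(\N(S)\otimes^\L_{\N(b)}\N(S)\big)\to\N(Y),$$
where the derived tensor products are computed by bar constructions over $\FF_p$. This map factors through the underived tensor product. So $w$ is represented by a cycle $c$ which is a sum of products $\rho(q)\iota_0(s)\iota_1(s')$ of homogeneous chains.

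Let $I\subseteq\N_{2d}(Y)$ be the $Y_0$-submodule spanned by boundaries and decomposable chains. For $\xi\in\N_1(Y)$ and $x\in\N_{2d}(Y)$ we have $(\partial\xi)x=\partial(\xi x)+\xi\partial x\in I$. Thus $\N_{2d}(Y)/I$ is a vector space over $\pi_0Y=\kappa$. Since $S_0\to\kappa$ is onto, we can write
$$c\equiv\sum_j\mu_j\rho(q_j)+\iota_0(s')+\iota_1(s)\pmod I$$
with finitely many $\mu_j\in\kappa$. The field $\kappa$ is the fraction field of the image of $A_0$. After scaling $c$ by a common denominator, we therefore have $c\equiv\rho(q')+\iota_0(s')+\iota_1(s)$, with new $s$ and $s'$.

The ring endomorphism $\iota_0\varepsilon$ preserves $I$ and the image of $\rho$. Moreover, $\iota_0\varepsilon(c)$ is a boundary, because $\pi_{2d}S=0$. Hence
$$c\equiv c-\iota_0\varepsilon(c)\equiv\rho(q)+\iota_1(s)-\iota_0(s)\pmod I$$
for some $q$. Changing $c$ by a boundary gives~\eqref{eq:normal}. Let $\bar c$ be the image of $c$ in $\N(B)$.

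Next we place $c$ on each edge of $\Pi$. Let $S'=S^{\otimes_bp}$, and let $f_i\colon Y\to\Hscr\otimes_ES'$ be the ring map given by the edge from $i$ to $i+1$. The group $C_p$ permutes the $f_i$, and $f_i\iota_1=f_{i+1}\iota_0$. So $\nu=\sum_if_i(c)$ is an invariant cycle in which the terms involving $s$ cancel. Thus $\nu=h+g'$, where $h$ comes from $\N(\Hscr)$ and $g'$ is decomposable. By Lemma~\ref{lem:nilpotent}, there is an $l_0$ such that, for all $m$,
$$\gamma_m(\nu)=\sum_{l\leq\min(m,l_0)}\gamma_{m-l}(h)\gamma_l(g').$$

The $E$-algebra $S'$ is free on the variables of $b$ and $p$ copies of the variables of $S$. The monomials in these variables form bases which are stable under $C_p$ and degeneracies. The chains $\gamma_l(g')$ with $0\leq l\leq l_0$ involve finitely many monomials. Each face of a monomial involves finitely many monomials, of lower simplicial degree. So all these chains lie in $\N(\Hscr\otimes_EP)$ for one coefficient module $P\subseteq S'$ spanned by monomials. As $\N(\Hscr\otimes_EP)$ is an $\N(\Hscr)$-submodule of $\N(\Hscr\otimes_ES')$, it contains every $\gamma_m(\nu)$. We take $z_m=\gamma_m(\nu)$.
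\end{proof}

\begin{lemma}\label{lem:vanish}
Let $P$ be a coefficient module. Let $r\leq0\leq t$ and $j>2t-r$, and let $\lambda\colon B/J^{t+1}\to\kappa[j]$ be a map in $\D(\kappa)$. Then the composite
$$\beta_r(M_\bullet)\to|M_\bullet|^{tC_p}\to\big((B/J^{t+1})^{\otimes p}\big)^{tC_p}\xrightarrow{\lambda^{\otimes p}}(\kappa[j]^{\otimes p})^{tC_p}$$
is zero on $\H_0$.
\end{lemma}

\begin{proof}
Let $V_n$ be the quotient of $B(K_n)$ by the $(t+1)$st power of its augmentation ideal, so that $|V_\bullet|\we B/J^{t+1}$. Let $W_n$ be the quotient of $K_n^{\otimes\Pi}$ by the $(pt+1)$st power of its augmentation ideal. It is the subdivision of the corresponding quotient of the cyclic bar construction, so its $C_p$-action extends to $S^1$. We have equivariant $E_n$-algebra maps $\Hscr_n\to W_n\to V_n^{\otimes p}$, natural in $[n]$. Hence $M_\bullet\to V_\bullet^{\otimes p}$ factors through $M'_\bullet=W_\bullet\otimes_EP$.

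Fix $n$, and grade $K_n$ by giving weight $1$ to polynomial generators in the augmentation ideal. Then $V_n$ is the part of $B(K_n)$ of weight $\leq t$, so it lies in degrees $[0,t]$. Likewise, $W_n$ is the part of $\HH(K_n/\kappa)$ of weight $\leq pt$. It lies in degrees $[0,pt]$, and $\H_\bullet(W_n)$ is the part of $\Omega^\bullet_{K_n/\kappa}$ of weight $\leq pt$. By the Cartier isomorphism, $\H^i(\Omega^\bullet_{K_n/\kappa})$ has weights $\geq pi$. So $\H_\bullet(W_n)$ has no cohomology in degrees $>t$.

The object $M'_n$ is a finite sum of copies of $W_n$ and of induced objects. By Lemma~\ref{lem:cp}, each $\beta_r(M'_n)$ is $(r-t)$-connective. Since the $M'_n$ are uniformly bounded, $\beta_r(M'_\bullet)$ is the realization of $[n]\mapsto\beta_r(M'_n)$. So every class in $\H_0\beta_r(M'_\bullet)$ comes from $\sk_c$ of this simplicial object, where $c=t-r$.

The image of such a class in $(|V_\bullet|^{\otimes p})^{tC_p}$ therefore comes from $(\sk_c(V_\bullet^{\otimes p}))^{tC_p}$, and so from $((\sk_cV_\bullet)^{\otimes p})^{tC_p}$. But $\sk_cV_\bullet$ lies in degrees $\leq c+t<j$. As $\kappa$ is a field, the restriction of $\lambda$ to $\sk_cV_\bullet$ is null. Its $p$th tensor power is then equivariantly null.
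\end{proof}

We can now finish the proof of the theorem. Take $d$ and $w$ from Proposition~\ref{prop:class}, and then $\bar c$, $P$, and $z_m$ from Lemma~\ref{lem:lift}. For each $m\geq1$, choose a chain map
$$\lambda_m\colon\N\big(B/J^{(d-1)m+1}\big)\to\kappa[2dm]\qquad\text{with}\qquad\lambda_m(\gamma_m(\bar c))=1.$$
The invariant cycles $z_{pm}$ define an equivariant map
$$\prod_{m\geq1}\FF_p[2dpm]\we\bigoplus_{m\geq1}\FF_p[2dpm]\to|M_\bullet|,$$
with the trivial action on the source. Let $\theta\in\H^2(C_p,\FF_p)$ be a generator. Let $\alpha\in\H_0(|M_\bullet|^{tC_p})$ be the image of the class $(\theta^{dpm})_{m\geq1}$ in the homotopy fixed points of the product. Let $\alpha_m$ be the image of its $m$th component alone.

The image of $z_{pm'}$ in $\N(B^{\otimes p})$ is the shuffle product of
$$\sum_{m_1+\cdots+m_p=pm'}\gamma_{m_1}(\bar c)\otimes\cdots\otimes\gamma_{m_p}(\bar c)\in\N(B)^{\otimes p}.$$
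For degree reasons, $\lambda_m^{\otimes p}$ sends this chain to $1$ if $m'=m$ and to $0$ otherwise. Hence $\lambda_m^{\otimes p}$ sends both $\alpha$ and $\alpha_m$ to the nonzero class $\theta^{dpm}\in\H_0(\kappa[2dpm]^{tC_p})$. Apply Lemma~\ref{lem:vanish} with $t=(d-1)m$ and $j=2dm$. We find, for $r\leq0$, that
\begin{equation}\label{eq:nolift}
\text{neither $\alpha$ nor $\alpha_m$ lifts to $\beta_r(M_\bullet)$ if $2m>-r$.}
\end{equation}
As $m$ is arbitrary, $\alpha$ lifts to no $\beta_r(M_\bullet)$. By Lemma~\ref{lem:coefficients}(i), $\delta(R/k)\not\we0$, so the filtrations are not exhaustive.

On the other hand, each $\alpha_m$ lifts to some $\beta_r(M_\bullet)$. Indeed, $z_{pm}$ has degree $c=2dpm$, so $\alpha_m$ comes from $(\sk_cM_\bullet)^{tC_p}\we\sk_c(M_\bullet^{tC_p})$. The cofiber of $\lim_T\beta_r(\tau_{<T}M_n)\to M_n^{tC_p}$ lies in degrees $<r$. So for $r\leq-c$ the class lifts to $\sk_c\lim_T\beta_r(\tau_{<T}M_\bullet)$, which maps to $\beta_r(M_\bullet)$. If $\dR_{R/k}$ were bounded above, then by Lemma~\ref{lem:coefficients}(ii) all the $\alpha_m$ would lift to a single $\beta_{r_0}(M_\bullet)$. This contradicts~\eqref{eq:nolift}.
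\end{proof}

\section{The general case}\label{sec:general}

For the converse, we apply the estimate which Antieau uses in the quasi-lci case to the difference between a scheme and its rationalization.

\begin{proposition}\label{prop:rational}
Let $X$ be a quasi-compact quasi-separated scheme over a commutative ring $k$. Suppose that, for every prime $p$, the pullback of $\L_{X/k}$ to the closed subscheme $p=0$ has Tor-amplitude in $[0,1]$. Then $\delta(X/k)\we\delta(X_\QQ/k_\QQ)$, and the cofiber of $\R\Gamma(X,\dR_{-/k})\to\R\Gamma(X_\QQ,\dR_{-/k_\QQ})$ is bounded above.
\end{proposition}

\begin{proof}
By Mayer--Vietoris, we may assume that $X=\Spec R$. As in~\cite[Section~4]{ant}, the hypothesis implies that $\Lambda^t\L_{R/k}\otimes_RR/pR$ has Tor-amplitude in $[0,t]$ over $R/pR$. The complex $R\otimes^\L_\ZZ\ZZ/p$ lies in degrees $[0,1]$, and its homology groups are $R/pR$-modules. So $\Lambda^t\L_{R/k}\otimes_\ZZ\ZZ/p$ lies in degrees $\leq t+1$. Passing to extensions and filtered colimits, the same holds for $\Lambda^t\L_{R/k}\otimes_\ZZ\QQ/\ZZ$, which is the cofiber of $\Lambda^t\L_{R/k}\to\Lambda^t\L_{R_\QQ/k_\QQ}$.

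By completeness of the Hodge filtration, the cofiber of $\dR_{R/k}\to\dR_{R_\QQ/k_\QQ}$ lies in degrees $\leq1$. By~\eqref{eq:cu}, the cofiber of $C^u(R/k)\to C^u(R_\QQ/k_\QQ)$ is bicomplete with graded pieces in degrees $\leq2(t-s)+1\leq2u-1$. So it lies in degrees $\leq2u-1$ and vanishes in the colimit as $u\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
We saw in Section~\ref{sec:background} that (a) and (b) are equivalent. By Theorem~\ref{thm:main}, each of (b) and (d) implies the first condition in (c). So we may assume that condition.

We claim that $\H_i(\L_{R/k}\otimes_RN)=0$ for all $i\geq2$ and all $R/pR$-modules $N$. If not, there is a prime $\mathfrak q\ni p$ which is maximal among those for which the claim fails for $N=R/\mathfrak q$. For $x\notin\mathfrak q$, the claim holds for $R/(\mathfrak q,x)$, so $x$ acts bijectively on $\H_i(\L_{R/k}\otimes_RR/\mathfrak q)$ for $i\geq2$. This group is therefore $\H_i(\L_{R/k}\otimes_R\kappa(\mathfrak q))=0$, a contradiction.

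Thus Proposition~\ref{prop:rational} applies. It shows that (b) is equivalent to $\delta(R_\QQ/k_\QQ)\we0$, and that (d) is equivalent to $\dR_{R_\QQ/k_\QQ}$ being bounded above. These two conditions are equivalent by~\cite[Theorem~1.3]{bals}. Finally, for a finite type map of noetherian $\QQ$-algebras, $\dR$ is Hartshorne's algebraic de Rham complex~\cite[Corollary~4.27]{bhatt-compl}, which lies in degrees $\leq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Apply Theorem~\ref{thm:intro} to the affine opens. If $\delta(-/k)$ vanishes on these, then it vanishes on all opens by Mayer--Vietoris.
\end{proof}

\begin{remark}
In the corollary, suppose that a closed point $x$ of positive residue characteristic is isolated in the non-lci locus. Choose an affine neighborhood $U$ with $U\smallsetminus x$ lci. Then $\delta(X/k)\we\delta(U/k)\oplus\delta((X\smallsetminus x)/k)$, so exhaustiveness fails for $X$ itself. An example is the projective cone over a twisted cubic over $\FF_p$.
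\end{remark}

\section{Counterexamples}\label{sec:examples}

The first two examples are square-zero extensions. For an $\FF_2$-algebra $k$ and a connective $M\in\D(k)$, let $\varphi^*M$ be the derived pullback along Frobenius, and let $T(M)=(M\otimes^\L_kM)^{tC_2}$. If $M$ is a complex of flat modules, then $T(M)$ is the complex with $\prod_j(M\otimes M)_j$ in every degree and differential $D=\partial+1+\sigma$, where $\sigma$ is the swap.

\begin{lemma}\label{lem:square}
Let $k$ be an $\FF_2$-algebra. Let $M$ be the colimit of a sequence of $k$-modules in which each transition map has the form $zf$, with $f$ linear, $z\in k$, and $z^3=0$. Let $R=k\oplus M$ be the trivial square-zero extension.
\begin{enumerate}
\item[{\rm (i)}] There is a natural cofiber sequence $k\oplus\varphi^*M\to\dR_{R/k}\to\varphi^*M[-1]$.
\item[{\rm (ii)}] We have $\HP(R/k)\we\HP(k/k)\oplus T(M)$. The defect $\delta(R/k)$ is the cofiber of $\colim_PT(P)\to T(M)$, where $P$ runs over the connective perfect complexes with a map to $M$.
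\end{enumerate}
\end{lemma}

\begin{proof}
Give $M$ weight $1$, and use free resolutions with variables of positive weight. Then $\HH$, $\Lambda^t\L$, and the uncompleted complex $\L\Omega$ are graded by weight, and $\L\Omega^{\geq t}$ has weights $\geq t$. Multiplication by $z$ on a module induces multiplication by $z^w$ in weight $w$. These functors commute with filtered colimits, so for our $M$ they vanish in weights $\geq3$. In particular, $\Lambda^t\L_{R/k}\we0$ for $t\geq3$, and $\dR_{R/k}\we\L\Omega_{R/k}$.

The conjugate filtration on $\L\Omega_{R/k}$ is increasing and exhaustive, with graded pieces $\varphi^*\Lambda^t\L_{R/k}[-t]$~\cite[Section~3]{bhatt-padic}. Applying $\varphi^*$ replaces $z^w$ by $z^{2w}$, so only the pullbacks of the parts of weight $w\leq1$ survive. These give $k\oplus\varphi^*M$ for $t=0$ and $\varphi^*M[-1]$ for $t=1$. This proves (i).

For any connective complex $P$ of flat modules, consider the normalized Hochschild complex of $k\oplus P$. In weight $1$ it is $P\oplus P[1]$, and Connes' operator identifies the two summands, so the periodic complex is acyclic. In weight $2$ it has terms $(P\otimes P)[1]$ and $(P\otimes P)[2]$. The Hochschild differential and Connes' operator between them are both $1+\sigma$, so the periodic complex is $T(P)$. This computes $\HP(R/k)$.

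In weights $\leq2$, the tower defining $\beta_r$ is constant from its third stage on. So this part of $\colim_u\F^u_\B\HP(k\oplus P/k)$ commutes with filtered colimits in $P$. If $P$ is perfect, then $\Lambda^t\L$ is perfect over $k$ in each weight, and it vanishes in weights $\leq2$ for $t\geq3$. By~\eqref{eq:cu}, the filtration is then exhaustive in weights $\leq2$. Writing $M=\colim P$ proves (ii).
\end{proof}

The colimit in (ii) is a de-completed Tate construction, of the kind studied in~\cite{mao}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $k_0=\FF_2[x_1,x_2,\ldots]$ and $k_1=\FF_2[z_1,z_2,\ldots]/(z_1^3,z_2^3,\ldots)$. Let $N$ be the flat module $\colim(k_1\xrightarrow{z_1}k_1\xrightarrow{z_2}\cdots)$. Put $k=k_0\otimes k_1$ and $M=N$, with the $x_i$ acting by zero. Since Frobenius is flat on $k_0$, the complex $\varphi^*M$ is discrete. By Lemma~\ref{lem:square}(i), $\dR_{R/k}$ lies in degrees $[-1,0]$.

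We have $M\otimes^\L_kM\we(\FF_2\otimes^\L_{k_0}\FF_2)\otimes(N\otimes_{k_1}N)$, and the second factor is nonzero with trivial action. The multigrading of $k_0$ splits the first factor equivariantly into copies of $\FF_2[|I|]$, one for each finite set $I$ of variables. So $\bigoplus_{j\geq0}\FF_2[j]$ is an equivariant retract of $M\otimes^\L_kM$, and $\H_0T(M)$ contains $\prod_{j\geq0}\FF_2$. But $\H_0\colim_PT(P)$ is countable, as $k$ and $M$ are countable. So $\delta(R/k)\not\we0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We start from a Frobenius neighborhood of a quadric cone, a ring familiar from lifting problems~\cite{zdanowicz}:
$$k_1=\FF_2[a_1,a_2,a_3,x_1,x_2,x_3]\Big/\Big(a_i^2,\ x_i^2,\ \sum_ia_ix_i\Big).$$
Put $y_i=a_ix_i$ and $e=\sum_{i<j}y_iy_j$. Grade $k_1$ by $\ZZ^3$, giving $a_i$ and $x_i$ degrees plus and minus the $i$th basis vector. The part of degree $0$ is $\FF_2[y_1,y_2]/(y_1^2,y_2^2)$, and there $e=y_1y_2$. So $e\neq0$ and $e^2=0$. It follows that $s^2\neq0$ in $k_0=k_1[s]/(s^2-e,s^3)\cong k_1\oplus s\cdot k_1/(e)$.

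Let $P_0$ be the free $k_0$-complex with basis $1$ in degree $0$, $\xi_1,\xi_2,\xi_3$ in degree $1$, and $\eta$ in degree $2$, where $\partial\xi_i=x_i$ and $\partial\eta=\sum a_i\xi_i$. Set
$$\omega=\sum_{i<j}a_ia_j\,\xi_i\otimes\xi_j,\qquad v=\sum_{i<j}a_ia_jx_i\,\xi_j=\sum_{i<j}a_ia_jx_j\,\xi_i.$$
The two expressions for $v$ agree, because their sum is $\sum_ja_j^2x_j\xi_j=0$. In $T(P_0)$ we have
\begin{align*}
D(\eta\otimes\eta)&=(1+\sigma)(\partial\eta\otimes\eta),&
D(\partial\eta\otimes\eta)&=\partial\eta\otimes\partial\eta+(1+\sigma)(\partial\eta\otimes\eta),\\
D(\omega)&=\partial\eta\otimes\partial\eta+(1+\sigma)(1\otimes v),&
D(1\otimes v)&=(1+\sigma)(1\otimes v)+e(1\otimes1).
\end{align*}
Adding these shows that $s\otimes s=e(1\otimes1)$ is a boundary. Let $\chi\in\H^1(C_2,\FF_2)$ be the generator. Since $T(P_0)\we(P_0\otimes P_0)^{hC_2}[\chi^{-1}]$, some power $\chi^l$ annihilates the equivariant map $s\otimes s\colon k_0\to P_0\otimes P_0$.

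Let $k'$ be the tensor product over $\FF_2$ of countably many copies of $k_0$. Write $s_n$, $I_n$, and $P_n$ for the $n$th copies of $s$, of the ideal $(x_1,x_2,x_3)$, and of $P_0$. Put
$$M'=\colim\big(k'\xrightarrow{s_1}k'/I_1\xrightarrow{s_2}k'/(I_1+I_2)\xrightarrow{s_3}\cdots\big).$$
Let $k=k'[\epsilon]/(\epsilon^2)$, and let $M=M'$ with $\epsilon$ acting by zero. Lemma~\ref{lem:square} applies to $R=k\oplus M$. We extend scalars so that the $P_n$ are complexes over $k$.

A map to $M$ from a connective perfect complex $P$ factors through some stage $k/(\epsilon,I_1,\ldots,I_{n-1})$. As $\H_0P_n=k/I_n$, it then factors through $\mathrm{id}\otimes s_n\colon P\to P\otimes_kP_n$. The tensor square of this last map is annihilated by $\chi^l$. Hence $\colim_PT(P)\we0$, and $\chi^l$ acts by zero on the homology of $(M\otimes_k^\L M)_{hC_2}$. The complex $T(M)$ is the limit of shifts of these homotopy orbits along $\chi$, so $T(M)\we0$ as well. Thus $\HP(R/k)\we\HP(k/k)$ and $\delta(R/k)\we0$.

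On the other hand, $\H_0\varphi^*M'$ is the colimit of $k'\xrightarrow{s_1^2}k'\xrightarrow{s_2^2}\cdots$, which is nonzero. Grade everything by powers of $\epsilon$. The periodic resolution of $\FF_2$ over $\FF_2[\epsilon]/(\epsilon^2)$ shows that the part of $\varphi^*M$ of $\epsilon$-degree $2j$ is $(\varphi^*M')[j]$. By Lemma~\ref{lem:square}(i), $\H_{j-1}\dR_{R/k}$ contains $\H_0\varphi^*M'$ for every $j\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
For $n\geq1$ and $r\geq2$, let $k_{n,r}\subseteq\QQ[s]$ be generated by $f=s^{r^n}$ and $x_j=fs^{r^{j-1}}$ for $1\leq j\leq n$. It has fraction field $\QQ(s)$, so it is free of rank $r^n$ over $\QQ[f]$. We have $x_j^r=f^{r-1}x_{j+1}$ for $j<n$, and $x_n^r=f^{r+1}$. Comparing lengths gives
$$k_{n,r}/f\cong\QQ[x_1,\ldots,x_n]/(x_1^r,\ldots,x_n^r).$$

Take one variable $s_{n,r}$ for each pair. Let $R$ be the localization of $\bigotimes_{n,r}\QQ[s_{n,r}]$ at the complement of the union of the primes $(s_{n,r})$. Let $k$ be the localization of $\bigotimes_{n,r}k_{n,r}$ at the complement of the union of their contractions. By the construction of Nagata and Hochster~\cite[Proposition~1]{hochster}, $k$ and $R$ are one-dimensional noetherian domains whose maximal ideals are these primes.

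For the element $f$ belonging to $(n,r)$, we have
$$\bar k:=k/f\cong F[x_1,\ldots,x_n]/(x_1^r,\ldots,x_n^r),\qquad R/f\cong F[s]/(s^{r^n}),$$
where $F$ is the field generated by the other variables. Each $x_j$ maps to zero in $R/f$, so $F$ is a retract of $R/f$ as a $\bar k$-algebra.

Suppose that $\dR_{R/k}$ is bounded above. By the Milnor sequence, $\lim$ and $\lim^1$ vanish on the towers $\{\H_i\L\Omega^{<t}_{R/k}\}_t$ for all large $i$. A tower of countable groups with vanishing $\lim^1$ is Mittag-Leffler~\cite{gray}, so these towers are pro-zero. Fix $n$ such that this holds for $i=n-1$ and $i=n$. Then there is a $t>n$ such that
$$\H_n(\L\Omega^{<t}_{R/k}/f)\to\H_n(\L\Omega^{<n+1}_{R/k}/f)$$
is zero for all $f\in k$ at once. Take the $f$ belonging to $(n,r)$ with $r\geq t$. By base change and the retraction, $\H_n\L\Omega^{<t}_{F/\bar k}\to\H_n\L\Omega^{<n+1}_{F/\bar k}$ is zero.

Now $\bar k=F[x]\otimes^\L_{F[y]}F$, where $y_j\mapsto x_j^r$. By~\cite[Example~4.5]{bhatt-compl}, $\dR_{F/F[x]}$ is $F[[x]]$ with its adic filtration, and likewise for $y$. On graded pieces, one sees that $\dR_{F/\bar k}$ is the completed filtered tensor product $F[[x]]\otimes_{F[[y]]}F$. This is the Koszul complex with $\partial\xi_j=x_j^r$, where the $x_j$ and $\xi_j$ have filtration $1$. The element $\xi_1\cdots\xi_n$ is a cycle modulo filtration $t$. It is nonzero in homology modulo filtration $n+1$, since it has top degree. This is a contradiction. So $\dR_{R/k}$ is not bounded above, and the filtrations are not exhaustive by Theorem~\ref{thm:intro}.
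\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(d)]
Choose a field $k$ of characteristic $p$ and an elliptic curve $Z$ over $k$ with a line bundle $\mathcal N$ of degree zero and infinite order. Let $X=\Spec_Z(\mathcal O_Z\oplus\mathcal N^{\oplus2})$ be the trivial square-zero extension. Its local rings have the form $\mathcal O[x,y]/(x,y)^2$, so $X$ is nowhere lci.

Give $\mathcal N$ weight $1$. The part of $\Lambda^t\L_{X/Z}$ of weight $w$ is the tensor product of $\mathcal N^w$ with a complex of $k$-vector spaces. Since $\Omega^1_{Z/k}$ is trivial and $\R\Gamma(Z,\mathcal N^w)\we0$ for $w>0$, the transitivity triangle gives $\R\Gamma(Z,\Omega^t_{Z/k})\we\R\Gamma(X,\Lambda^t\L_{X/k})$ for all $t$. By~\eqref{eq:cu}, $\delta(X/k)\we\delta(Z/k)\we0$.
\end{proof}

\end{document}
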